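# Six points suffice, and are necessary, to characterize independence by ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weihs, Drton and Meinshausen constructed rank statistics of order $r+s+4$ whose expectation vanishes exactly when random vectors $X\in\mathbb R^r$ and $Y\in\mathbb R^s$ are independent. We reduce the order to six, for all dimensions and all distributions, and prove that six is the best dimension-free bound. When one variable is scalar and the other is not, the optimal order is five. Order four is possible only for two scalars, even for laws with bounded densities. This disproves their conjecture on the multivariate partial sign covariance.

## 1. Introduction

Let $Z=(X,Y)$ have law $P$ on $\mathbb R^d=\mathbb R^r\times\mathbb R^s$. Superscripts denote independent copies and subscripts denote coordinates. A law has *continuous margins* if all its one-dimensional margins are atomless.

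A *rank kernel of order $m$* is a real function $h(z^1,\dots,z^m)$ that depends only on the signs $\operatorname{sgn}(z^a_j-z^b_j)\in\{-1,0,1\}$. It defines the *rank functional*
$$\theta(P)=E\,h(Z^1,\dots,Z^m).$$
A functional of order $m$ also has every larger order. We call $\theta$ *consistent* on a class of laws if, within that class, $\theta(P)=0$ holds exactly when $X$ and $Y$ are independent. Let $m^*(r,s)$ be the least order of a rank functional that is consistent on all Borel laws.

Rank functionals include all the symmetric rank covariances of [WDM] and their sums. In fact they include every functional that is invariant under strictly increasing transformations of the coordinates and has an unbiased estimator from $m$ observations. Indeed, by polarization the symmetrized estimator is determined by the values of the functional on finitely supported laws, so it inherits the invariance.

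### Previous results

**Two scalars.** Hoeffding's $D$ [H] has order five and is not consistent on all laws. The sign covariance $\tau^*$ of Bergsma and Dassios [BD14], which goes back to Yanagimoto [Y], has order four. Its consistency was proved for mixtures of discrete and absolutely continuous laws in [BD14], and for continuous margins in [DHS]. Grünewald and Huang [GH] and Bergsma and Dassios [BD26] recently proved it for all laws. Order three is impossible [KP]. Thus $m^*(1,1)=4$.

**Vectors.** Weihs, Drton and Meinshausen [WDM, Theorem 2.3 and Proposition 4.6] proved consistency on all laws for a multivariate Blum–Kiefer–Rosenblatt functional $R$ and for a family of variants. This gives
$$m^*(r,s)\le r+s+4.$$
I know of no earlier bound that is independent of the dimension. They also introduced multivariate "$\tau^*$ extensions" of order four and conjectured that one of them, $\tau_P^*$, is consistent [WDM, §4.2]. Consistent measures based on distances [HHG] or on optimal-transport ranks [SHDH] are not rank functionals in the present sense.

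### New results

For points $a,b$ of a Euclidean space, let $[a,b]=\prod_j[\min(a_j,b_j),\max(a_j,b_j)]$. Define the *box covariance*
$$\mathcal B(P)=\iint\Big(P[a,b]-(P_X\otimes P_Y)[a,b]\Big)^2\,dP(a)\,dP(b).$$
Let $\mathcal D$ be the class of laws on $[0,1]^d$ with bounded density.

**Theorem.**

* **(a)** For all $r,s$, the box covariance is a symmetric rank covariance of order six, and it is consistent on all laws.
* **(b)** If $\min(r,s)=1$, there is a nonnegative rank functional of order five that is consistent on all laws.
* **(c)** If $\max(r,s)\ge2$, no rank functional of order four is consistent, even on $\mathcal D$.
* **(d)** If $\max(r,s)\ge10$ and $\min(r,s)\ge4$, no rank functional of order five is consistent on all laws.

Consequently
$$\max_{r,s}m^*(r,s)=6,\qquad m^*(r,1)=5\quad(r\ge2).$$
By (c), every $\tau^*$ extension with $(r,s)\ne(1,1)$, including $\tau_P^*$, vanishes at some dependent law with bounded density. For the pairs $(r,s)$ not covered by (b) or (d), the theorem gives $m^*(r,s)\in\{5,6\}$. I do not determine which value occurs for those pairs.

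## 2. Order six suffices

Two sample points are also used to define a $2\times2$ table in [HHG], where they determine metric balls. For boxes we need the following uniqueness result.

**Lemma 1.** Let $P,Q$ be probability measures on $\mathbb R^d$. If $P[a,b]=Q[a,b]$ for $P\otimes P$-almost every $(a,b)$, then $P=Q$.

*Proof.* Given $z^1,\dots,z^n\in\mathbb R^d$, colour each pair $i<k$ by the vector $(1\{z^i_j\le z^k_j\})_{j\le d}$. By Ramsey's theorem, for some $n=n(d)$ there is always a monochromatic triple $i<k<l$, and then $z^k\in[z^i,z^l]$. Apply this to independent samples and take a union bound. With $c_d=\binom n3^{-1}$, every finite measure $\rho$ of mass $w$ satisfies
$$\iint\rho[a,b]\,d\rho(a)\,d\rho(b)\ge c_dw^3.\tag{1}$$

Suppose $P\ne Q$. Let $p,q$ be their densities with respect to $\lambda=P+Q$. For some $\delta>0$, the set $E=\{q\le(1-\delta)p\}$ has positive $\lambda$-measure. Fix $0<\varepsilon<\delta c_d/2$. By martingale convergence there is a half-open dyadic cube $C$ with
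$$\lambda(C\cap E)>0,\qquad \lambda(C\setminus E)\le\varepsilon\lambda(C\cap E).$$
Let $\rho$ be the restriction of $P$ to $C\cap E$. Its mass $w$ is at least $\lambda(C\cap E)/2$. For $a,b\in C$ we have $[a,b]\subset C$, so
$$(P-Q)[a,b]\ge\delta\rho[a,b]-2\varepsilon w.$$
Integrating against $\rho\otimes\rho$ and using (1) gives $0\ge(\delta c_d-2\varepsilon)w^3>0$, a contradiction. ∎

*Proof of (a).* Lemma 1 with $Q=P_X\otimes P_Y$ gives consistency. Put $\xi_i=1\{X^i\in[X^5,X^6]\}$ and $\zeta_i=1\{Y^i\in[Y^5,Y^6]\}$. Conditioning on $Z^5,Z^6$ shows that
$$\mathcal B=\tfrac14E\big[(\xi_1-\xi_4)(\xi_2-\xi_3)(\zeta_1-\zeta_4)(\zeta_2-\zeta_3)\big].$$
The product $(\xi_1-\xi_4)(\xi_2-\xi_3)$ is the signed sum of the rank indicator $\xi_1\xi_2(1-\xi_3)(1-\xi_4)$ over the group $\langle(1\,4),(2\,3)\rangle$, and likewise for $\zeta$. So $\mathcal B$ is a symmetric rank covariance as defined in [WDM]. ∎

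**Computation.** In a sample of size $n$, fix $i\ne j$. Classify the other observations by whether $X\in[X^i,X^j]$ and whether $Y\in[Y^i,Y^j]$, obtaining counts $n_{11},n_{10},n_{01},n_{00}$. In terms of falling factorials, the U-statistic for $\mathcal B$ is
$$\frac1{(n)_6}\sum_{i\ne j}\big[(n_{11})_2(n_{00})_2+(n_{10})_2(n_{01})_2-2n_{11}n_{00}n_{10}n_{01}\big].$$
It takes time $O(dn^3)$ directly, or $O(n^2\log^{d-1}n)$ for fixed $d$ with the range trees used in [WDM]. Their algorithm for the U-statistic of $R$ takes time $O(n^d)$.

## 3. Order five when $Y$ is scalar

We build a sum of squares whose terms of order above five cancel. The model is the identity $\tau^*=12D+24R$ for continuous margins [Y, DHS]. The use of squares with fixed root points is in the spirit of flag algebras [Ra]. Until the last paragraph of this section, all configurations are free of ties.

A *feature* is a rank kernel $\phi(x;a,b)$ of order three on $\mathbb R^r$. For features $\phi,\psi$, define a kernel of order four by
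$$(\phi\cdot\psi)(x,x';a,b)=\tfrac12\big[\phi(x;a,b)\psi(x';a,b)+\psi(x;a,b)\phi(x';a,b)\big].$$
Call a kernel of order four *reducible* if its symmetrization over $S_4$ equals that of a rank kernel depending on only three of the arguments.

**Lemma 2.** There are features $\phi_1,\dots,\phi_L$, with $\phi_1=1\{x\in[a,b]\}$, such that $k=\sum_i\phi_i\cdot\phi_i$ is reducible.

*Proof.* Call a feature *good* if it occurs as some $\phi_i$ in a reducible sum $\sum_i\phi_i\cdot\phi_i$. Good features form a vector space, because
$$(\phi+\psi)\cdot(\phi+\psi)+(\phi-\psi)\cdot(\phi-\psi)=2\phi\cdot\phi+2\psi\cdot\psi.$$
They remain good when multiplied by $\operatorname{sgn}(b_j-a_j)$, since this does not change $\phi\cdot\phi$.

Write $s_A(x,a)=\prod_{j\in A}\operatorname{sgn}(x_j-a_j)$. For disjoint sets of coordinates $A,B$, put $\phi_{A,B}=s_A(x,a)s_B(x,b)$. In each coordinate,
$$2\cdot1\{x_j\in[a_j,b_j]\}=1-s_j(x,a)s_j(x,b)=s_j(b,a)\big(s_j(x,a)-s_j(x,b)\big).\tag{2}$$
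It therefore suffices to prove that every $\phi_{A,B}$ is good. We use induction on $|A|+|B|$.

If $A$ or $B$ is empty, then $\phi_{A,B}\cdot\phi_{A,B}$ depends on at most three arguments. Otherwise put $\psi_J=s_J(x,a)s_J(x,b)$. By (2) and the induction hypothesis, $\psi_A$ and $\psi_B$ are good.

Exchanging the pairs $(x,x')$ and $(a,b)$ turns $\phi_{A,B}\cdot\phi_{A,B}$ into $\psi_A(x;a,b)\psi_B(x';a,b)$. Hence the kernels
$$\phi_{A,B}\cdot\phi_{A,B}+\tfrac12(\psi_A-\psi_B)\cdot(\psi_A-\psi_B)
\quad\text{and}\quad
\tfrac12\psi_A\cdot\psi_A+\tfrac12\psi_B\cdot\psi_B$$
have the same symmetrization. The second becomes reducible after adding squares, so the first does too. ∎

*Proof of (b).* By symmetry let $s=1$. First assume continuous margins, and transform $Y$ to be uniform on $[0,1]$. With the features of Lemma 2, set
$$V(a,b,y)=\sum_i\operatorname{Cov}\big(\phi_i(X;a,b),1\{Y\le y\}\big)^2,$$
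$$\theta=E\Big[\int_0^1V(X^3,X^4,y)\,dy+\tfrac12V(X^3,X^4,Y^3)+\tfrac12V(X^3,X^4,Y^4)\Big].$$
This is nonnegative and vanishes under independence. If $\theta=0$, then for almost every $y$ the laws $P_X$ and $P(X\in\cdot\mid Y\le y)$ agree on $[a,b]$ for $P_X\otimes P_X$-almost every $(a,b)$. By Lemma 1 they are equal, so $X$ and $Y$ are independent.

To find the order, put $w(y)=(1\{Y^1\le y\}-y)(1\{Y^2\le y\}-y)$. Then $\theta=E[k(X^1,X^2;X^3,X^4)W]$, where
$$W=\int_0^1w(y)\,dy+\tfrac12w(Y^3)+\tfrac12w(Y^4).$$
Since $\int_0^1w=\frac13-\max(Y^1,Y^2)+\frac12(Y^1)^2+\frac12(Y^2)^2$, we can write
$$W=\ell_0+\sum_{i=1}^4\ell_iY^i+\tfrac12\sum_{i=1}^4(Y^i)^2,$$
where the $\ell_i$ are rank kernels in $Y^1,\dots,Y^4$.

In the linear terms, replace $Y^i$ by $1\{Y^5<Y^i\}$. This preserves the expectation and gives kernels of order five. The quadratic term is symmetric in the four observations. There we may replace $k$ by a rank kernel $k_3(X^1,X^2,X^3)$, and
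$$E\Big[k_3\sum_{i=1}^4(Y^i)^2\Big]=E\Big[k_3\Big(\tfrac13+\sum_{i=1}^31\{\max(Y^4,Y^5)<Y^i\}\Big)\Big].$$
Thus $\theta=Eh$ for a fixed rank kernel $h$ of order five.

For a general law, average $h$ over independent uniform tie-breaking in each coordinate. The result is a rank kernel of order five. Its expectation is $\theta$ evaluated at the law of the distributional transform [Rü],
$$\tilde Z_j=F_j(Z_j-)+U_j\big(F_j(Z_j)-F_j(Z_j-)\big).$$
Here $F_j$ is the distribution function of $Z_j$, and the $U_j$ are independent uniforms, independent of $Z$. Each $\tilde Z_j$ is uniform, and $Z_j=F_j^{-1}(\tilde Z_j)$ almost surely. Hence $\tilde X,\tilde Y$ are independent exactly when $X,Y$ are. ∎

## 4. Linear constraints on consistent kernels

Call a rank functional *admissible* if it vanishes on the product laws $P_X\otimes P_Y$ in $\mathcal D$ and is nonnegative on all compactly supported laws with continuous margins.

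**Lemma 3.** If $\theta$ is consistent on $\mathcal D$, then $\theta$ or $-\theta$ is admissible.

*Proof.* Suppose $\theta(P_0)>0>\theta(P_1)$ with $P_0,P_1\in\mathcal D$. Divide the cube into nine cells by thirds of $x_1$ and $y_1$. Let $C_t$ be the $3\times3$ matrix of cell masses of $P_t=(1-t)P_0+tP_1$.

The set $\{uv^{\mathsf T}-C_t:u,v\in\mathbb R^3,\ t\in[0,1]\}$ is smoothly parametrized by seven variables, so it is null in $\mathbb R^9$. Choose a small positive matrix outside it. Spread its entries uniformly over the cells, add this measure to $P_t$, and normalize. The resulting laws lie in $\mathcal D$ and are all dependent, since their cell matrices have rank at least two. If the added matrix is small enough, $\theta$ changes sign along this path and so vanishes somewhere on it. This contradicts consistency.

We may therefore assume $\theta\ge0$ on $\mathcal D$. For a compactly supported law with continuous margins, add small uniform noise, rescale into the cube, and apply bounded convergence. ∎

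From now on, $\theta$ is admissible and has a symmetric kernel $h$ of order $m\in\{4,5\}$.

### 4.1 Patterns

Let $\mathcal W$ be the real vector space whose basis consists of the orderings of $[m]=\{1,\dots,m\}$, written as words. A tie-free $m$-tuple in $\mathbb R^r$ determines one word per coordinate, and hence a tensor in $\mathcal W^{\otimes r}$. Let $\Pi(\rho_1,\dots,\rho_m)$ be the integral of this tensor against a product of signed measures $\rho_1\otimes\dots\otimes\rho_m$. Ties will always form a null set.

The kernel $h$ is a bilinear form $h(\Lambda,M)$ on $\mathcal W^{\otimes r}\times\mathcal W^{\otimes s}$. Permutations $\pi\in S_m$ act on words by renaming letters.

For a pair $e=ab$ of letters, let $\mathcal A_e\subset\mathcal W$ be spanned by the differences $u(ab-ba)v$ of words that differ by swapping adjacent letters $a,b$. A pure tensor *carries* a graph $G$ on $[m]$ if there are **distinct** coordinates $j(e)$, $e\in G$, such that its $j(e)$-th factor lies in $\mathcal A_e$.

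**Lemma 4.** Let $S\subset[m]$ with $1\le|S|\le3$. If $\Lambda\otimes M$ carries the complete graph on $S$, then
$$\sum_{\pi:\ \pi|_S=\mathrm{id}}h(\Lambda,\pi M)=0.\tag{3}$$
For $|S|=1$ this holds for all $\Lambda,M$.

*Proof.* We perturb a product law by rapidly oscillating densities.

*Construction.* By multilinearity, assume that the factor $j(ab)$ is $u(ab-ba)v$ for each pair $ab\subset S$, and that every other factor is a single word. In each coordinate, assign to each letter an interval $[(i-1)/m,i/m]$. Make these intervals strictly increase along the word, except that $a$ and $b$ share one interval in coordinate $j(ab)$.

Let $\mu_a$ and $\lambda_a$ be the uniform laws on the products of the $X$-intervals and the $Y$-intervals of the letter $a$. For positive numbers $p_a,q_a$, put
$$Q=\Big(\sum_ap_a\mu_a\Big)\otimes\Big(\sum_aq_a\lambda_a\Big).$$
Let $N$ be a positive integer multiple of $2\pi m$. For each pair $ab\subset S$, give $a$ the factor $\cos(Nz_{j(ab)})$ and $b$ the factor $\sin(Nz_{j(ab)})$. For $a\in S$, let $\Delta_a$ be $\mu_a\otimes\lambda_a$ multiplied by its $|S|-1$ factors.

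Write $\Theta(\rho_1,\dots,\rho_m)=\int h\,d\rho_1\cdots d\rho_m$ and
$$T_N=\Theta\big((\Delta_a)_{a\in S},Q,\dots,Q\big).$$
We claim that
$$T_N=o\big(N^{-\binom{|S|}2}\big).\tag{4}$$
Fix a small $\delta>0$, independent of $N$, and let $\rho_\epsilon=Q+\delta\sum_{a\in S}\epsilon_a\Delta_a$ for signs $\epsilon_a$. By admissibility and homogeneity,
$$\Theta(\rho_\epsilon,\dots,\rho_\epsilon)\ge0=\Theta(Q,\dots,Q).\tag{5}$$
If $|S|=1$, letting $\delta\to0$ gives $T_N=0$. Assume now that $|S|\ge2$.

*Oscillation bounds.* Consider an integral $\int_{t_1<\dots<t_l}\prod_if_i(t_i)\,dt$ over a fixed interval. Suppose $n$ of the $f_i$ are $\cos Nt$ or $\sin Nt$ and the others are $1$. At least $n/2$ oscillating factors occupy pairwise nonadjacent positions. Integrating these variables first bounds the integral by $O(N^{-n/2})$.

If $n=2$ and both oscillating factors are the same function $f$, the bound improves to $O(N^{-2})$. For nonadjacent positions, integrate both variables first. For adjacent positions, their double integral is $\frac12(\int f)^2$ over a subinterval.

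After expanding $Q$, all our measures are products over coordinates, so these bounds multiply. A term $\Theta(\cdots)$ with $k$ arguments among the $\Delta_a$ and the others equal to $Q$ is therefore $O(N^{-k(|S|-1)/2})$. Moreover, $\Theta(\Delta_a,\Delta_a,Q,\dots,Q)=O(N^{-2(|S|-1)})$.

*Proof of (4).* Average (5) over the sign vectors with a prescribed product $\prod_a\epsilon_a=\pm1$. A term survives only if the multiplicities of the $\Delta_a$ all have the same parity. The survivors are:

* a fixed positive multiple of $\pm T_N$;
* the terms $\Theta(\Delta_a,\Delta_a,Q,\dots,Q)$;
* terms with $k\ge4$.

Using both signs gives $T_N=O(N^{-2(|S|-1)})$. This implies (4) for $|S|=2,3$.

*Conclusion.* The quantity $T_N$ is a polynomial of bounded degree in $(p,q)$. By interpolation, (4) holds for each of its coefficients. For independent $U,U'$ uniform on one of our intervals,
$$E[\cos(NU)\sin(NU')1\{U<U'\}]=\frac m{2N}=-E[\cos(NU)\sin(NU')1\{U>U'\}].$$
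Hence the coefficient of $\prod_{a\notin S}p_aq_a$ in $T_N$ is exactly
$$(m-|S|)!\,\Big(\frac m{2N}\Big)^{\binom{|S|}2}\sum_{\pi|_S=\mathrm{id}}h(\Lambda,\pi M).$$
Now (4) gives (3). ∎

Applying the lemma to a relabelling of $M$ gives the following form. The sum of $h(\Lambda,\pi M)$ over all $\pi$ with prescribed values on a set $S'$, $1\le|S'|\le3$, vanishes whenever $\Lambda\otimes\pi M$ carries the complete graph on $\pi(S')$.

For a pair $e\subset[m]$, define
$$\kappa_e(\Lambda,M)=\sum_{\pi:\ \pi\{1,2\}=e}h(\Lambda,\pi M).$$

**Lemma 5.**

1. For every letter $a$, $\sum_{e\ni a}\kappa_e=0$.
2. If $\Lambda$ carries the edge $e$, or $M$ carries the edge $12$, then $\kappa_e=0$.
3. If $m=4$ and $\Lambda$ carries two adjacent edges, then $\kappa_{12}=0$.
4. If $m=5$, $\Lambda$ carries a four-cycle, and $M$ carries $\{1c,2c\}$ for some $c\ge3$, then $\kappa_{12}=0$.

*Proof.* Parts 1 and 2 follow from Lemma 4 with $|S|=1$ and $|S|=2$.

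For the rest, consider edge weights on $K_4$ that sum to zero at each vertex. Adding the equations at two vertices and subtracting those at the other two shows that opposite edges have equal weights. So if two adjacent edges have weight zero, all edges do. This proves part 3.

For part 4, fix a letter $v$. For pairs $e\subset[5]\setminus\{v\}$ put
$$n_e=\sum_{\pi(c)=v,\ \pi\{1,2\}=e}h(\Lambda,\pi M).$$
If $\pi(c)=v$ and $\pi(i)=u$ with $i\in\{1,2\}$, then $\pi M$ carries $uv$. By Lemma 4, the weights $n_e$ therefore sum to zero at each vertex $u$.

If $e$ belongs to the four-cycle, then in the sum defining $n_e$ the tensor $\Lambda\otimes\pi M$ carries the triangle on $e\cup\{v\}$. Hence $n_e=0$. The set $[5]\setminus\{v\}$ contains two adjacent edges of the cycle, so all $n_e$ vanish. Summing $n_{12}$ over $v\in\{3,4,5\}$ gives $\kappa_{12}=0$. ∎

### 4.2 A criterion for inconsistency

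A *test pair* $(\mu,\nu)$ consists of a compactly supported law $\mu$ with continuous margins and a nonzero signed measure $\nu=f\mu$, with $|f|\le1$ and total mass zero. Its *pattern* is $\Pi(\nu,\nu,\mu,\dots,\mu)$.

**Lemma 6.** Let $(\mu,\nu)$ and $(\lambda,\eta)$ be test pairs on $\mathbb R^r$ and $\mathbb R^s$, with patterns $\Lambda$ and $M$. If $\kappa_{12}(\Lambda,M)=0$, then $\theta$ vanishes at the dependent law $\mu\otimes\lambda+\nu\otimes\eta$.

*Proof.* For $|t|\le1$, the law $P_t=\mu\otimes\lambda+t\,\nu\otimes\eta$ has marginals $\mu,\lambda$, so it is dependent when $t\ne0$. Let $\Lambda_k=\Pi(\nu,\dots,\nu,\mu,\dots,\mu)$ with $k$ copies of $\nu$, and define $M_k$ likewise. Then
$$\theta(P_t)=\sum_k\binom mkt^kh(\Lambda_k,M_k).$$
If $k\le1$ or $k\ge m-1$, then $M_k$ is invariant under the stabilizer of a letter, and the term vanishes by (3). The term $k=2$ is a multiple of $\kappa_{12}(\Lambda,M)$. Since $m\le5$, we are left with $\theta(P_t)=bt^3$. Nonnegativity forces $b=0$. ∎

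Write $\equiv$ for equality of tensors after reducing each factor modulo $\mathcal A_{12}$. By Lemma 5(2), $\kappa_{12}$ respects $\equiv$ in both arguments.

Call the letters $3,\dots,m$ *roots*. Modulo $\mathcal A_{12}$, a word is determined by the order $\omega$ of the roots and by the gaps of $\omega$ that contain $1$ and $2$. For roots $a,b$, let $[\omega;a,b]$ be the class obtained from $\omega$ by the substitutions
$$a\mapsto1a-a1,\qquad b\mapsto2b-b2.$$
When $a=b$, the order of the two substitutions matters only modulo $\mathcal A_{12}$. By choosing which substitution comes last, we see that
$$[\omega;a,b]\text{ has a representative in }\mathcal A_{1a}\text{, and also one in }\mathcal A_{2b}.\tag{6}$$

Suppose the roots have fixed positions $x^a\in\mathbb R$ in the order $\omega$. Let $\rho_1,\rho_2$ be signed measures on $\mathbb R$ of mass zero, with distribution functions $\Phi_1,\Phi_2$. Writing the mass of each gap as a difference of values of $\Phi_i$ gives
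$$\Pi(\rho_1,\rho_2,\delta_{x^3},\dots,\delta_{x^m})\equiv\sum_{a,b\ge3}\Phi_1(x^a)\Phi_2(x^b)\,[\omega;a,b].\tag{7}$$

## 5. Order four is impossible for vectors

*Proof of (c).* Assume $r\ge2$ and $m=4$. Let $\mu,\lambda$ be uniform on the unit cubes, and take
$$\nu=\cos(2\pi x_1)\cos(2\pi x_2)\,\mu,\qquad\eta=\cos(2\pi y_1)\,\lambda.$$
The pattern $\Lambda$ of $(\mu,\nu)$ is a tensor product over coordinates. In each of the first two coordinates, apply (7) with $\Phi(x)=\sin(2\pi x)/(2\pi)$ and integrate over the roots. For $a\ne b$, the coefficient of $[\omega;a,b]$ is $\frac12(\int_0^1\Phi)^2=0$.

Thus $\Lambda$ is equivalent to a linear combination of tensors
$$[\omega;a,a]\otimes[\omega';b,b]\otimes\cdots.$$
By (6), each has a representative carrying $\{1a,1b\}$ if $a\ne b$, or $\{1a,2a\}$ if $a=b$. Lemma 5(3) gives $\kappa_{12}=0$. By Lemma 6, every admissible functional of order four vanishes at the dependent density
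$$1+\cos(2\pi x_1)\cos(2\pi x_2)\cos(2\pi y_1).$$
Lemma 3 completes the proof. ∎

**Remark.** It follows that the optimal order on the class of absolutely continuous laws is exactly five whenever $(r,s)\ne(1,1)$. The upper bound is attained by Hoeffding's $D=\int G^2\,dP$, where $G=F_{XY}-F_XF_Y$. For continuous densities this is [WDM, Theorem 2.2].

For a general density $p$, suppose $D=0$, so that $G=0$ almost everywhere on $\{p>0\}$. Let $z$ be a density point of this set and a Lebesgue point of $g=p-p_Xp_Y$. For small $\delta$, there is a cube of side $\delta$ within distance $O(\delta)$ of $z$ with $G=0$ at every corner. The integral of $g$ over this cube is zero, so $g(z)=0$. Thus $p=p_Xp_Y$ almost everywhere on $\{p>0\}$. Both densities integrate to one, so they agree almost everywhere.

## 6. Order five is impossible in high dimension

Now let $m=5$. Setting surplus coordinates equal to constants reduces (d) to the case $(r,s)=(10,4)$.

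### 6.1 A law with cancelling monotone triples

For a sign vector $\sigma$, write $u<_\sigma v$ if $\sigma_j(v_j-u_j)>0$ for all $j$.

**Lemma 7.** There are a random vector $U\in(0,1)^5$ with continuous margins and a function $g$ with $|g|\le1$ and $P(g(U)\ne0)>0$ such that
$$E\big[g(U^1)\,1\{u<_\sigma U^1<_\sigma U^2\}\big]=0\tag{8}$$
for every $\sigma\in\{\pm1\}^5$ and every $u$ in the range of $U$.

*Proof.* Take the four centres $o_1=(1,1)$, $o_2=(2,3)$, $o_3=(3,2)$, $o_4=(4,4)$. An *arm* $\gamma=(i,\pm)$ is the segment $\gamma(t)=o_i\pm\frac t2(1,1)$, $0<t<1$. Give the eight arms the following weights and charges.

| arm | $(1,-)$ | $(1,+)$ | $(2,\pm)$ | $(3,\pm)$ | $(4,-)$ | $(4,+)$ |
|---|---|---|---|---|---|---|
| weight $w$ | 3 | 1 | 1 | 1 | 1 | 3 |
| charge $\chi$ | 0 | 5 | $-3$ | $-3$ | 5 | 0 |

We claim that for $t_0<t_1<t_2$, every arm $\gamma_0$ and every $\sigma\in\{\pm1\}^2$,
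$$\sum_{\gamma_1,\gamma_2}\chi(\gamma_1)w(\gamma_1)w(\gamma_2)\,1\{\gamma_0(t_0)<_\sigma\gamma_1(t_1)<_\sigma\gamma_2(t_2)\}=0.\tag{9}$$
A pair of points is discordant only if one has centre $o_2$ and the other has centre $o_3$. So the sum is empty when $\sigma_1\ne\sigma_2$. The reflection $x\mapsto(5,5)-x$ preserves weights and charges, so it remains to treat $\sigma=(1,1)$.

Let $t<t'$ and let $\gamma$ have centre $o_i$. Then $\gamma(t)<_\sigma\gamma'(t')$ exactly when $\gamma'=(i,+)$ or the centre of $\gamma'$ exceeds $o_i$ in both coordinates. The total weight of such $\gamma'$ is $9,5,5,3$ for $i=1,2,3,4$.

After summing over $\gamma_2$, the arms $\gamma_1$ in the six columns of the table therefore contribute $0,45,-15,-15,15,0$ each. The sum over $\gamma_1$ is:

* $45-4\cdot15+15=0$ if $\gamma_0$ has centre $o_1$;
* $-15+15=0$ if it has centre $o_2$ or $o_3$;
* $0$ if it has centre $o_4$.

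This proves (9).

Let $\tau$ be uniform on $(0,1)$. Independently choose two arms $\gamma,\gamma'$, each with probabilities $w/12$. Put
$$U=\big(\tau,\ \gamma(\tau)/5,\ \gamma'(1-\tau)/5\big),\qquad g(U)=\chi(\gamma)\chi(\gamma')/25.$$
This defines $g$, because $U$ determines both arms. In (8), condition on $\tau^1,\tau^2$. The expectation then factors over the two independent choices of arms. If $\sigma_1=1$, the indicator requires $u_1<\tau^1<\tau^2$, and the first factor vanishes by (9). If $\sigma_1=-1$, it requires $1-u_1<1-\tau^1<1-\tau^2$, and the second factor vanishes. ∎

### 6.2 Folding

Let $U\in(0,1)^k$ have continuous margins, and let $|g|\le1$ with $g(U)$ not almost surely zero. Put
$$T=(U_1,1-U_1,\dots,U_k,1-U_k).$$
Let $\epsilon_1,\dots,\epsilon_{2k}$ be independent fair signs, independent of $U$. Let $\mu$ be the law of $(\epsilon_jT_j)_{j\le2k}$, and let $\nu=g(U)\big(\prod_j\epsilon_j\big)\mu$. This is a test pair on $\mathbb R^{2k}$, which we call the *folding* of $(U,g)$.

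To find its pattern, condition on $U^1,\dots,U^5$ and on the signs of the roots. In coordinate $j$, observation $i\in\{1,2\}$ then has the signed law $\frac12(\delta_{T^i_j}-\delta_{-T^i_j})$. Away from its atoms, this has distribution function $-\frac12\,1\{|x|<T^i_j\}$. By (7), the pattern is equivalent to
$$4^{-2k}\sum_{\alpha,\beta}E\Big[g(U^1)g(U^2)\,1_{E^1_\alpha}1_{E^2_\beta}\bigotimes_{j=1}^{2k}[\omega_j;\alpha_j,\beta_j]\Big].\tag{10}$$
Here $\alpha,\beta$ range over maps $[2k]\to\{3,4,5\}$, the word $\omega_j$ is the order of the roots in coordinate $j$, and
$$E^i_\alpha=\{U_l^{\alpha_{2l-1}}<U^i_l<U_l^{\alpha_{2l}}\text{ for all }l\le k\}.$$
This event is empty unless $\alpha_{2l-1}\ne\alpha_{2l}$ for all $l$. We restrict both sums to such maps. In particular, each of $\alpha,\beta$ takes every value at most $k$ times.

### 6.3 Proof of (d)

**The test pair for $Y$.** Fold the uniform law on $(0,1)^2$, with $g=1$. Let $M\in\mathcal W^{\otimes4}$ be its pattern.

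For every $\alpha,\beta$ in (10), there are $j\ne j'$ with $\alpha_j=\beta_{j'}$. Indeed, if $\beta$ takes all three values, use a value that $\alpha$ takes twice. Otherwise $\beta$ takes two values twice each, and $\alpha$ takes at least one of them.

By (6), $M$ is therefore equivalent to a linear combination of tensors, each carrying some $\{1c,2c\}$. Write $\kappa_e(\cdot)=\kappa_e(\cdot,M)$. Lemma 5(4) gives
$$\kappa_{12}(\Gamma)=0\quad\text{whenever }\Gamma\text{ carries a four-cycle.}\tag{11}$$

**The test pair for $X$.** Fold the pair $(U,g)$ of Lemma 7, and let $\Lambda\in\mathcal W^{\otimes10}$ be its pattern. We show that $\kappa_{12}$ annihilates each summand of (10). Let $A,B$ be the images of $\alpha,\beta$. Both have at least two elements.

*Case 1: one image contains the other.* Suppose $B\subset A$; the other case is symmetric. The map $\beta$ has ten arguments and takes no value more than five times. So it takes two values $a,b$ at least three times each.

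Choose one coordinate with $\alpha_j=a$ and one with $\alpha_j=b$. Then choose two further coordinates, with $\beta_j=a$ and $\beta_j=b$ respectively. By (6), the tensor has a representative carrying the four-cycle $\{1a,1b,2a,2b\}$. Thus (11) applies.

*Case 2: $A=\{a,c\}$ and $B=\{b,c\}$, with $\{a,b,c\}=\{3,4,5\}$.* Each map now takes each of its values exactly five times. By (6), any nine of the ten factors therefore have representatives that carry the path
$$G=\{a1,\,1c,\,c2,\,2b\}.$$
For a tensor carrying $G$, parts 1 and 2 of Lemma 5 give
$$\kappa_{12}+\kappa_{1b}=\kappa_{12}+\kappa_{2a}=\kappa_{ac}+\kappa_{bc}=0,$$
$$\kappa_{2a}+\kappa_{ab}+\kappa_{ac}=\kappa_{1b}+\kappa_{ab}+\kappa_{bc}=0.$$
Hence $\kappa_{12}=-\kappa_{1b}=-\kappa_{2a}=\kappa_{ab}$. By Lemma 5(2),
$$\kappa_{12}=0\text{ on any tensor carrying }G\text{ and one of }12,\ 1b,\ 2a,\ ab.\tag{12}$$

We claim that
$$K=\kappa_{12}\Big(\bigotimes_j[\omega_j;\alpha_j,\beta_j]\Big)$$
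depends on the words $\omega_j$ only through the order of $a,c$ and the order of $b,c$ in each of them. Two distinct root words that agree on these orders differ by swapping adjacent letters $a,b$. Make such a swap in one coordinate $j$, and perform the substitutions defining $[\,\cdot\,;\alpha_j,\beta_j]$ in the same order on both root words.

Corresponding words then differ by exchanging two adjacent blocks. One block has its letters in $\{1,a\}$ and the other has its letters in $\{2,b\}$. So the change in the $j$-th factor lies in
$$\mathcal A_{12}+\mathcal A_{1b}+\mathcal A_{2a}+\mathcal A_{ab}.$$
Represent the other nine factors so that they carry $G$. By (12), $K$ is unchanged, which proves the claim.

In the present case there are sign vectors $\sigma,\sigma'$, determined by $\alpha,\beta$, such that
$$E^1_\alpha=\{U^c<_\sigma U^1<_\sigma U^a\},\qquad E^2_\beta=\{U^c<_{\sigma'}U^2<_{\sigma'}U^b\}.$$
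On their intersection, the order of $T^a_j,T^c_j$ and the order of $T^b_j,T^c_j$ are fixed for every $j$. Together with the signs of the roots, these determine the orders of $a,c$ and of $b,c$ in $\omega_j$. Given the signs of the roots, $K$ is therefore constant on $E^1_\alpha\cap E^2_\beta$.

The contribution of this summand to $\kappa_{12}(\Lambda)$ is thus a multiple of
$$E\big[g(U^1)1\{U^c<_\sigma U^1<_\sigma U^a\}\;g(U^2)1\{U^c<_{\sigma'}U^2<_{\sigma'}U^b\}\big].$$
Integrating first over $U^1,U^a$ gives zero by (8).

We have shown that $\kappa_{12}(\Lambda,M)=0$. By Lemma 6, every admissible functional of order five vanishes at the same dependent law on $\mathbb R^{10}\times\mathbb R^4$. Lemma 3 now gives (d). ∎
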